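\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{|\mathbf{1}\rangle}
\newcommand{\bp}{\mathsf{b}^{+}}
\newcommand{\bm}{\mathsf{b}^{-}}

\begin{document}

\title{The travelling wave of the ASEP conditioned on a low current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) on a ring of $L$ sites, at fixed asymmetry, conditioned to carry an atypically low current for a long time. We determine the conditioned process for large $L$, at every density and every current between zero and the typical one. Its stationary state has one shock and one antishock, both of width of order one. Up to an exponentially small error in total variation they are independent, the shock has the Derrida--Lebowitz--Speer law, and the antishock is its mirror image. Near the imaginary axis the spectrum of the generator is that of a single biased random walk, again up to exponentially small errors. This gives the exact constant in the spectral gap, which is of order $L^{-2}$, and shows that the wave performs a Brownian motion around a uniform drift. The proofs use a matrix product for the principal eigenvector and a self-duality that controls discrepancies under the conditioning.
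\end{abstract}

\section{Introduction}

In the ASEP on a ring of $L$ sites, each of $N=\rho L$ particles attempts jumps to the right with rate $r$ and to the left with rate $\ell<r$. Jumps onto occupied sites are suppressed. The stationary distribution is uniform, and for large $L$ the current per bond is $j^*=(r-\ell)\rho(1-\rho)$. To study an atypical current one weights each trajectory by $e^{sJ(T)}$, where $J(T)$ is the total integrated current, and lets $T\to\infty$. The result is a new Markov process, the conditioned process \cite{Chet15}. Currents in $(0,j^*)$ correspond to driving strengths $s=-\theta/L$ with $\theta>0$.

The cost of such currents has been studied by Bethe ansatz \cite{Derr98,Derr99,Lee99}. Bodineau and Derrida \cite{Bodi05} observed that, for totally asymmetric hopping, it equals the Jensen--Varadhan cost of a travelling step profile with one shock and one antishock. See \cite{Quas21} for the hydrodynamic large deviation principle in that case, and \cite{Chle18} for the travelling-wave picture in partially asymmetric systems. A macroscopic theory does not say what the conditioned process looks like on the lattice scale. In particular it does not say whether the antishock, which the free dynamics would dissolve, is microscopically sharp.

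Belitsky and Sch\"utz \cite{Beli13} took up this microscopic question, and Sch\"utz \cite{Schu15} extended their result using the quantum algebra $U_q[\mathfrak{gl}(2)]$. For the discrete driving strengths $\theta=K\ln(r/\ell)$, $K=1,2,\dots$, they found special initial measures whose weighted evolution reduces to that of $K$ particles. For $K=1$ the shock in these measures is a biased random walk. Their results describe the state at the end of a finite conditioning interval, where the antishock is spread over the whole ring if the total current is conditioned. To our knowledge the conditioned process itself has been described only in other regimes. The limit of very large currents is solved in \cite{Popk10}. For totally asymmetric hopping and $s$ independent of $L$, the two leading eigenvalues are obtained in \cite{Trof25} under assumptions on the Bethe roots. For weak asymmetry, numerical work shows a band of slowly decaying, oscillating modes, which has been interpreted as a time crystal \cite{Hurt20,Hurt23}.

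Here we describe the conditioned process for all $\theta>0$, all densities and all $r>\ell\ge0$. We find its jump rates (Theorem~\ref{T1}), its stationary state (Theorem~\ref{T2}), its slow spectrum (Theorem~\ref{T3}) and the motion of the wave (Theorem~\ref{T4}). The conditioning acts only at the antishock, which is sharp. The random walk of \cite{Beli13} turns out to govern the whole wave, at every low current.

The proof has two parts. First, we show that the matrix algebra of Derrida, Evans, Hakim and Pasquier \cite{Derr93}, in a representation with a continuous parameter, gives a positive function that solves the eigenvalue equation on the ring up to an exponentially small relative error. This replaces the $K$-particle reduction of \cite{Schu15}. It differs from the matrix ansatz of \cite{Laza13}, which is an expansion around $s=0$. Second, we prove a spectral gap modulo translations that is uniform in $L$, and so pass from approximate to true eigenfunctions. This step uses self-duality \cite{Schu97,Cari21}, together with the method of Doeblin and Fortet \cite{Doeb37} and weighted norms in the style of \cite{Hair11}.

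\section{Definitions and notation}

Fix $r>\ell\ge0$, $\theta>0$ and $\rho_0>0$, and put $\tau=\ell/r$, with $0^0=1$. We assume that $\rho=N/L\in[\rho_0,1-\rho_0]$ and that $L$ is large. Positive constants $c,C$ may change from line to line. They depend only on $r,\ell,\theta,\rho_0$ unless another dependence is shown. We also fix $\alpha\in(0,\frac12]$ such that $\kappa:=\alpha\theta$ satisfies $\tau e^{\kappa}<1$.

\subsection{State space and configurations}

Let $\Lambda=\Z/L\Z$, with distance $d$, and let $\Omega_N$ be the set of $\eta\in\{0,1\}^\Lambda$ with $N$ particles. A \emph{height function} is a map $h:\Z\to\Z$ with $\eta(x):=h(x-1)-h(x)\in\{0,1\}$. We set
\[
u(x)=h(x)+\rho x,\qquad\text{so that}\qquad u(x)-u(x-1)=\rho-\eta(x).
\]
The ring corresponds to the set $\cH$ of height functions with $h(x+L)=h(x)-N$. For these $u$ is periodic. Functions on $\Omega_N$ are regarded as functions on $\cH$. An antishock is a minimum of $u$ and a shock is a maximum. We write
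\[
S_\theta(h)=\sum_{x\in\Lambda}e^{-\theta u(x)},\qquad w_x=e^{-\theta u(x)}/S_\theta(h).
\]
Given $h\in\cH$ and a site $y$, the \emph{wedge} $\hat h_y$ is the largest element of $\cH$ with value $h(y)$ at $y$. Its particles occupy $y-N+1,\dots,y$, and $S_\theta(\hat h_y)\le Ce^{-\theta u(y)}$. The space reflection $h^R(x)=-h(-x)$ sends $\eta(x)$ to $\eta(1-x)$ and $u(x)$ to $-u(-x)$.

\subsection{Definition of the conditioned ASEP}

Each site carries two Poisson clocks, of rates $r$ and $\ell$. When the first rings at $x$, the height $h(x)$ is raised by one if the result is a height function. When the second rings it is lowered in the same way. These \emph{flips} are the particle jumps across $(x,x+1)$. On the ring all periodic copies flip together. We write $\cL$ for the generator and $\E$ for expectation.

Using the same clocks for different initial states is the basic coupling. It preserves order, so $h'=h+1_I$ evolves into $h'_t=h_t+1_{I_t}$ for some $I_t\subset\Lambda$. The number of sites where $\eta_t\ne\eta'_t$ never increases. Hence if $I$ is an arc, then $I_t$ is an arc, possibly empty or equal to $\Lambda$.

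The integrated current is $J(t)=\sum_{x\in\Lambda}(h_t(x)-h_0(x))$. Multiplication by $\exp(-\frac\theta L\sum_{x\in\Lambda} u(x))$ therefore identifies the weighted generator at $s=-\theta/L$ with $\cL$ acting on functions that satisfy $f(h+1)=e^{-\theta}f(h)$. On this finite-dimensional space $\cL$ has a Perron--Frobenius eigenvalue $\lambda_L$ with eigenfunction $\Psi>0$. The \emph{conditioned process} is the Markov chain on $\Omega_N$ with generator
\[
\cG F=\Psi^{-1}(\cL-\lambda_L)(\Psi F).
\]
The rate of a flip $h\to h'$ is thus multiplied by $\Psi(h')/\Psi(h)$. The transpose of the weighted generator is its space reflection, so the stationary distribution of $\cG$ is
\begin{equation}\label{pi}
\pi^*(\eta)\propto\Psi(h)\Psi(h^R).
\end{equation}
A function on $\Omega_N$ has \emph{momentum} $p\in\frac{2\pi}L\Z\cap(-\pi,\pi]$ if shifting $\eta$ one site to the right multiplies it by $e^{ip}$.

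The results involve the densities $0<\rho_-<\rho<\rho_+<1$ given by
\[
\rho_-=\frac{e^{\theta\rho}-1}{e^\theta-1},\qquad\rho_+=\frac{1-e^{-\theta\rho}}{1-e^{-\theta}}.
\]
They satisfy
\begin{equation}\label{LR}
\frac{\rho_-^{\xi}(1-\rho_-)^{1-\xi}}{\rho_+^{\xi}(1-\rho_+)^{1-\xi}}=e^{\theta(\rho-\xi)},\qquad\xi\in\{0,1\}.
\end{equation}
We also put
\begin{gather*}
\lambda=\lambda(\theta)=-(r-\ell)(\rho_+-\rho_-),\qquad n_*=L\,\frac{\rho_+-\rho}{\rho_+-\rho_-},\\
d_\pm=(r-\ell)\frac{\rho_\pm(1-\rho_\pm)}{\rho_+-\rho_-},\qquad\mu(p)=d_+(e^{ip}-1)+d_-(e^{-ip}-1).
\end{gather*}
The difference $\rho_+-\rho_-$ is the harmonic mean of $\tanh(\theta\rho/2)$ and $\tanh(\theta(1-\rho)/2)$. So $\lambda(\theta)$ is negative and strictly convex, with $\lambda(0+)=0$. The function
\[
j(\theta):=-\lambda'(\theta)=(r-\ell)\Big[\frac{n_*}L\,\rho_-(1-\rho_-)+\Big(1-\frac{n_*}L\Big)\rho_+(1-\rho_+)\Big]
\]
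is a bijection from $(0,\infty)$ onto $(0,j^*)$.

\subsection{The matrix product}

On the row vectors $\bra n$, $n\ge0$, define
\begin{equation}\label{rep}
\bra n\bp=\bra{n+1},\qquad\bra n\bm=(1-\tau^n)\bra{n-1}+e^\theta\tau^n\bra n .
\end{equation}
Let $\one$ be the column vector with all entries equal to $1$. Then
\begin{equation}\label{osc}
\bp\bm-1=\tau(\bm\bp-1),\qquad\bra0\bm=e^\theta\bra0,\qquad\bp\one=\one.
\end{equation}
The matrices representing a hole and a particle are
\begin{equation}\label{DE}
M_0=E=1-\varrho+\varrho\,\bp,\qquad M_1=D=\varrho+(1-\varrho)\,\bm,
\end{equation}
where $\varrho=\rho_+$ unless stated otherwise.

\subsection{Shock and antishock measures}

Derrida, Lebowitz and Speer \cite[Sect.~2]{Derr97} give an invariant measure for the unconditioned ASEP on $\Z$ seen from a second class particle, with densities $\rho_-$ at $-\infty$ and $\rho_+$ at $+\infty$. Write a local pattern as a word in $\mathsf D$ (particle), $\mathsf E$ (hole) and one letter $\mathsf A$ (the second class particle). They show that its probability $\langle\cdot\rangle$ is uniquely determined by linearity, by the rules
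\begin{equation}\label{DLS}
\begin{gathered}
\mathsf{DE}-\tau\mathsf{ED}=(1-\tau)\big[(1-\rho_-)(1-\rho_+)\mathsf D+\rho_-\rho_+\mathsf E\big],\\
\mathsf{DA}-\tau\mathsf{AD}=(1-\tau)\rho_-\rho_+\mathsf A,\qquad
\mathsf{AE}-\tau\mathsf{EA}=(1-\tau)(1-\rho_-)(1-\rho_+)\mathsf A,
\end{gathered}
\end{equation}
by invariance under appending $\mathsf D+\mathsf E$ at either end, and by $\langle\mathsf A\rangle=1$.

Sample from this measure and replace the second class particle by a hole. Then move the origin to a uniformly chosen maximizer of $u$. We call the resulting law the \emph{shock measure} $\mu^{\rm sh}$. Its image under space reflection is the \emph{antishock measure} $\mu^{\rm an}$.

\section{Results}

\begin{theorem}\label{T1}
The limit
\[
\Phi(h)=e^{-\theta h(0)}\lim_{n\to\infty}\frac1n\,\bra0\big(M_{\eta(1)}\cdots M_{\eta(L)}\big)^n\one
\]
exists and satisfies $cS_\theta\le\Phi\le CS_\theta$. With a suitable normalization of $\Psi$,
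\[
|\lambda_L-\lambda(\theta)|\le Ce^{-cL},\qquad\max_{h\in\cH}\Big|\frac{\Psi(h)}{\Phi(h)}-1\Big|\le Ce^{-cL}.
\]
The conditioning changes the jump rates across $(x,x+1)$ by at most $Ce^{-c(u(x)-\min u)}+Ce^{-cL}$.
\end{theorem}

\begin{remark}
The mean current per bond of the conditioned process is $-\partial_\theta\lambda_L$. By convexity it equals $j(\theta)+o(1)$, so every current in $(0,j^*)$ is covered. For $\ell>0$, replacing $s$ by $\ln\tau-s$ reflects the conditioned process, which covers $(-j^*,0)$ as well. The value $\lambda(\theta)$ is the one expected from \cite{Derr99,Bodi05}.
\end{remark}

Let $X$ and $Y$ be chosen uniformly among the minimizers and the maximizers of $u$ on $\Lambda$. For small $\epsilon>0$ put $k_-=\lfloor(n_*-\epsilon L)/2\rfloor$ and $k_+=\lfloor(L-n_*-\epsilon L)/2\rfloor$.

\begin{theorem}\label{T2}
Let $\eta$ have the stationary law $\pi^*$ of the conditioned process.
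\begin{itemize}
\item[(a)] The joint law of
\[
\big(\eta(X+i)\big)_{-k_+<i\le k_-}\qquad\text{and}\qquad\big(\eta(Y+i)\big)_{-k_-<i\le k_+}
\]
is within total variation distance $C_\epsilon e^{-c_\epsilon L}$ of the product of the corresponding marginals of $\mu^{\rm an}$ and $\mu^{\rm sh}$.
\item[(b)] With $Y-X$ taken in $[0,L)$, the variable $(\rho_+-\rho_-)(Y-X-n_*)\big/\sqrt{Lj(\theta)/(r-\ell)}$ converges in law to a standard normal variable as $L\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The two windows in (a) cover all but about $2\epsilon L$ sites. So the theorem describes almost the whole ring. The shock is that of the unconditioned ASEP, and the antishock is exactly as sharp.
\end{remark}

\begin{theorem}\label{T3}
There is $p_1>0$, independent of $L$, such that for each momentum $|p|\le p_1$ the restriction of $\cG$ to momentum $p$ has an algebraically simple eigenvalue $\mu(p)+O(e^{-cL})$. All other eigenvalues of $\cG$ have real part at most $-c$. In particular the spectral gap is
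\[
(d_++d_-)\big(1-\cos(2\pi/L)\big)+O(e^{-cL})\sim2\pi^2(d_++d_-)L^{-2}.
\]
For translation invariant $F$ one has $\|e^{t\cG}F-\pi^*(F)\|_\infty\le Ce^{CL-ct}\|F\|_\infty$.
\end{theorem}

\begin{remark}
The numbers $\mu(p)$ are the eigenvalues of one random walk on $\Lambda$ with jump rates $d_+$ and $d_-$. The last statement says that the wave forms in a time $O(L)$ from any initial configuration.
\end{remark}

\begin{theorem}\label{T4}
Suppose that $N/L$ converges, and let $\rho_\pm$ and $d_\pm$ in the variance below take their limiting values. Start the conditioned process from $\pi^*$. Let $X_t$ be a minimizer of $u_t$, chosen by a fixed rule, and put $v=(r-\ell)(1-\rho_+-\rho_-)$, evaluated at $\rho=N/L$. Then
\[
B_L(t)=\frac{X_{L^2t}-X_0-vL^2t}{L}\mod1
\]
converges in the Skorokhod topology to a Brownian motion on $\R/\Z$ with variance $(d_++d_-)t$. The position of the shock follows the same limiting path.
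\end{theorem}

\begin{remark}
The variance is the one found by Ferrari and Fontes \cite{Ferr94} for a free shock on $\Z$ with Bernoulli initial data. Our estimates are for fixed $\theta$ and fixed asymmetry. They do not cover the crossover regimes $\theta\to0$, $\theta\to\infty$ or $\tau\to1$.
\end{remark}

\section{Proofs}

\subsection{Approximate eigenfunctions}

In this subsection $p$ is a small complex number, $\omega=e^{\theta\rho-ip}$, and \eqref{DE} is taken with $\varrho=(1-\omega^{-1})/(1-e^{-\theta})$. For $p=0$ this is $\rho_+$. By \eqref{osc},
\begin{equation}\label{alg}
ED-\tau DE=(1-\tau)\big[(1-\varrho)D+\varrho E\big],\qquad\bra0D=e^\theta\omega^{-1}\bra0,\qquad E\one=\one.
\end{equation}
For any height function on $\Z$ and any interval $\Gamma=[x,y]$ define
\[
\Phi^p_\Gamma(h)=e^{ipx-\theta u(x)}\bra0M_{\eta(x+1)}\cdots M_{\eta(y)}\one ,
\]
and put $\Phi^p_\emptyset=0$. By \eqref{alg}, the value does not change if $\Gamma$ is extended over particles on the left or over holes on the right. Call $h$ \emph{step-like} if $\eta=1$ far to the left and $\eta=0$ far to the right. For such $h$ let $\Phi^p_\Z(h)$ be the common value of $\Phi^p_\Gamma(h)$ for large $\Gamma$.

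\begin{lemma}\label{L1}
On step-like height functions, $\Phi^p_\Z$ is an eigenfunction of the generator of the ASEP on $\Z$, with eigenvalue $\lambda+\mu(p)$.
\end{lemma}

\begin{proof}
Put $\hat D=\varrho-D$ and $\hat E=\varrho-1$. By \eqref{alg}, the generator of one bond replaces a pair $MM'$ of adjacent matrices by $(r-\ell)(\hat MM'-M\hat M')$. The sum over bonds telescopes. Take $\Gamma$ so large that the word begins with $D$ and ends with $E$. The two remaining terms are given by
\[
\bra0\hat D=\Big(\frac{\omega-1}{e^\theta-1}-1\Big)\bra0D,\qquad-\hat E\one=(1-\varrho)E\one .
\]
The eigenvalue is therefore $(r-\ell)\big(\frac{\omega-1}{e^\theta-1}-\varrho\big)$. It equals $\lambda+\mu(p)$, because $d_+=(r-\ell)e^{-\theta\rho}/(1-e^{-\theta})$ and $d_-=(r-\ell)e^{\theta\rho}/(e^\theta-1)$.
\end{proof}

To pass to the ring we split $\Phi^p_\Gamma$ into local terms. Let
\[
\phi^p_{[x,y]}=\Phi^p_{[x,y]}-\Phi^p_{[x+1,y]}-\Phi^p_{[x,y-1]}+\Phi^p_{[x+1,y-1]},\qquad\text{so that}\qquad\Phi^p_\Gamma=\sum_{\Gamma'\subset\Gamma}\phi^p_{\Gamma'} .
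\]

\begin{lemma}\label{L2}
There is $p_0>0$ such that for complex $|p|\le p_0$, every height function and every $\Gamma=[x,y]$,
\[
|e^{-ipx}\phi^p_\Gamma(h)|\le Ce^{-c|\Gamma|}\,e^{-\theta\min_\Gamma u},\qquad\Phi^0_\Gamma(h)\ge c\sum_{z\in\Gamma}e^{-\theta u(z)}.
\]
\end{lemma}

\begin{proof}
Consider a product of the $M_{\eta(z)}$ over $x'<z\le y'$, and let $n=y'-x'+1$. For $p=0$ it is the expectation of a word in $\bp,\bm,1$. The letter at $z$ is $\bp$, $\bm$ or $1$ according as $\xi_z-\eta(z)$ is $1$, $-1$ or $0$, where the $\xi_z$ are independent Bernoulli($\rho_+$) variables. For $p\ne0$ the modulus of the weight of each $\xi$ grows by at most a factor $(1+C|p|)^n$. Put
\[
\Delta(z)=\sum_{x'<i\le z}(\xi_i-\eta(i))=u(z)-u(x')-\sum_{x'<i\le z}(\rho-\xi_i),\qquad m(t)=\E e^{t(\rho-\xi_1)}.
\]
By \eqref{LR}, $m(0)=m(\theta)=1$. Hence $m<1$ on $(0,\theta)$.

Now fix $\xi$ and reorder the word from left to right, using
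\[
(\bp)^l\,\bm=\tau^l\,\bm(\bp)^l+(1-\tau^l)(\bp)^{l-1}.
\]
This can be read as a random procedure, as in the queueing construction of \cite{Mart20}. It writes the word as the expectation of $(\bm)^k(\bp)^l$ for random $k,l$ with $l-k=\Delta(y')$ and $k\ge k_0:=-\min\Delta$. During the procedure $l\ge k-k_0$. So once $k$ has reached $k_0+i$, the probability that it ever increases again is at most $n\tau^i$. This bound is below $e^{-2\theta}$ for $i\ge C\ln(2n)$, which gives
\begin{equation}\label{over}
\E\big[e^{\theta(k-k_0)}\,\big|\,\xi\big]\le Cn^C.
\end{equation}

\emph{Upper bound.} The cases $y\le x+1$ are immediate. For $y\ge x+2$, $\phi^p_\Gamma$ vanishes unless $\eta(x+1)=0$ and $\eta(y)=1$. In that case, with $x'=x+1$ and $y'=y-1$,
\[
\phi^p_\Gamma=\varrho(1-\varrho)\,e^{ipx-\theta u(x)}\bra0(\bp-e^{-\theta})M_{\eta(x'+1)}\cdots M_{\eta(y')}(\bm-1)\one .
\]
By \eqref{osc}, $\bra0(\bp-e^{-\theta})$ is a left eigenvector of $\bm$ with eigenvalue $\tau e^\theta$, and $(\bm-1)\one$ is a right eigenvector of $\bp$ with eigenvalue $\tau$. So the word $(\bm)^k(\bp)^l$ contributes a constant times
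\[
e^{\theta k}\tau^{k+l}\le e^{(\theta-2\kappa)k-\kappa\Delta(y')}.
\]
Using \eqref{over} and $e^{(\theta-2\kappa)k_0}\le\sum_ze^{-(\theta-2\kappa)\Delta(z)}$, and averaging over $\xi$, we get
\[
|e^{-ipx}\phi^p_\Gamma|\le Cn^C(1+C|p|)^n\sum_{z=x'}^{y'}e^{-\kappa u(x')-(\theta-2\kappa)u(z)-\kappa u(y')}\,m(\theta-\kappa)^{z-x'}m(\kappa)^{y'-z}.
\]
This proves the first claim for small $p_0$.

\emph{Lower bound.} Take $x'=x$, $y'=y$ and $Z_z=e^{-\theta u(x)-\theta\Delta(z)}$. Then $\Phi^0_\Gamma=e^{-\theta u(x)}\E e^{\theta k}\ge\E\max_zZ_z$. Also $\E Z_z=e^{-\theta u(z)}$ and $\E\sqrt{Z_zZ_{z'}}=\sqrt{\E Z_z\,\E Z_{z'}}\;m(\theta/2)^{|z-z'|}$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_z\E Z_z\Big)^2\le\E\max_zZ_z\cdot\E\Big(\sum_z\sqrt{Z_z}\Big)^2\le C\,\Phi^0_\Gamma\sum_z\E Z_z.\qedhere
\]
\end{proof}

Let $h\in\cH$ and let $p$ be a momentum with $|p|\le p_0/2$. Then $\phi^p_\Gamma(h)$ is invariant under translating $\Gamma$ by $L$. By Lemma~\ref{L2},
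\[
\Phi_p(h):=\lim_{n\to\infty}\frac1n\Phi^p_{[0,nL]}(h)=\sum_{x=1}^L\sum_{y\ge x}\phi^p_{[x,y]}(h)
\]
exists, and $\Phi_0$ is the function $\Phi$ of Theorem~\ref{T1}. The ratio $f_p=\Phi_p/\Phi$ is a function on $\Omega_N$ of momentum $p$.

\begin{proposition}\label{P1}
There are constants $c_1,c_2>0$ such that on $\cH$:
\begin{itemize}
\item[(a)] $cS_\theta\le\Phi\le CS_\theta$ and $|f_p|\le C$.
\item[(b)] If $|h'-h|\le1_I$, then $|\Phi(h')/\Phi(h)-1|\le C\big(\sum_{x\in I}w_x\big)^{c_1}$.
\item[(c)] $|\cL\Phi_p-(\lambda+\mu(p))\Phi_p|\le Ce^{-c_2L}\Phi$.
\item[(d)] $|f_p-e^{ipX}|\le C|p|\sum_{z\in\Lambda}(1+d(z,X))w_z$ for every $X\in\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{L2}.

In (b) only intervals that meet $I$ contribute, so the left side is at most $C\sum_{k\in\Z}e^{-c|k|}\sum_{x\in I}w_{x+k}$. The inner sum is at most $\min(1,e^{\theta|k|}\sum_Iw_x)\le(e^{\theta|k|}\sum_Iw_x)^{c_1}$. Choose $c_1<\min(1,c/\theta)$.

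For (c), let $h^{(n)}$ be the largest height function on $\Z$ that agrees with $h$ on $[0,nL]$. It is step-like, and $\Phi^p_\Z(h^{(n)})=\Phi^p_{[0,nL]}(h)$. Apply Lemma~\ref{L1} to it. By Lemma~\ref{L2}, the flips at $0$ and $nL$ contribute an amount bounded in $n$. Dividing by $n$ and letting $n\to\infty$ gives
\[
\sum_{x=1}^L\sum_{y\ge x}\sum_{z\in[x,y]}\cL_z\phi^p_{[x,y]}(h)=(\lambda+\mu(p))\Phi_p(h),
\]
where $\cL_z$ generates the flips of the single site $z\in\Z$. If $|\Gamma|\le L$, then $\sum_{z\in\Gamma}\cL_z\phi^p_\Gamma=\cL\phi^p_\Gamma$, because $\Gamma$ contains at most one copy of each site of $\Lambda$. The longer intervals contribute at most $Ce^{-c_2L}S_\theta$ with either generator.

For (d), Lemma~\ref{L2} and Cauchy's estimate in $p$ give $|\phi^p_\Gamma-e^{ipx}\phi^0_\Gamma|\le C|p|e^{-c|\Gamma|}e^{-\theta\min_\Gamma u}$. Combine this with $|e^{ipx}-e^{ipX}|\le|p|\,d(x,X)$.
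\end{proof}

The proposition also holds with $\kappa$ in place of $\theta$. We write $\Phi^{(\kappa)}$ for the corresponding function at $p=0$. Parts (a) and (c) imply, for $L\ge L_0(t)$ and with $C$ independent of $t$,
\begin{equation}\label{growth}
\E S_\theta(h_t)\le Ce^{\lambda(\theta)t}S_\theta(h),\qquad\E S_\kappa(h_t)\le Ce^{\lambda(\kappa)t}S_\kappa(h).
\end{equation}

\subsection{Duality and the decay of discrepancies}

Throughout, $N_x$ is the number of clock rings at $x$ up to time $t$, so that $|u_t(x)-u(x)|\le N_x$. We also use finite speed of propagation. A disturbance travels a distance $k$ by time $t$ only along a chain of $k$ successive rings, and this has probability at most $2((r+\ell)t)^k/k!$.

\begin{lemma}\label{L3}
Let $h$ and $h'=h+1_I$ belong to $\cH$. For $L\ge L_0(t)$, and with $C$ independent of $t$,
\[
\E\sum_{x\in I_t}e^{-\kappa u_t(x)}\le Ce^{\lambda(\kappa)t}\sum_{x\in I}e^{-\kappa u(x)}.
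\]
\end{lemma}

\begin{proof}
The left side equals $(\E S_\kappa(h_t)-\E S_\kappa(h'_t))/(1-e^{-\kappa})$. A site of $I$ at which $u$ is minimal over $I$ can be raised. Repeating this, we pass from $h$ to $h'$ by raising each site of $I$ once. So it suffices to treat $I=\{y\}$.

Fix $x\in\Lambda$ and switch off the clocks at a site $x_0\ne y$ with $d(x_0,x)\ge L/3$. This gives the ASEP on the segment $[x_0,x_0+L]$ with reflecting ends, whose expectation we denote by $\E'$. We claim that
\begin{equation}\label{subadd}
\E'_h\,e^{-\kappa h_t(x)}\le\E'_{h'}\,e^{-\kappa h_t(x)}+\E'_{\hat h_y}\,e^{-\kappa h_t(x)},
\end{equation}
where the subscript is the initial state.

Let $g$ be another height function on the segment, with occupation numbers $\xi$, and put $\Delta=h-g$. Let $\chi(n)=\prod_{i>n}(1-\tau^i)$ for $n\ge0$, and $\chi(n)=0$ for $n<0$. Define
\[
W(g,h)=\chi(\Delta(x_0))\prod_{z:\ \xi(z)=0,\ \eta(z)=1}\big(1-\tau^{\Delta(z)+1}\big)
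\]
if $\Delta\ge0$ on the segment, and $W=0$ otherwise. This is a duality function of the product type studied in \cite{Cari21}, where $g$ evolves with $r$ and $\ell$ interchanged. We verify this directly. Replace $e^\theta$ by $0$ in \eqref{rep}, which preserves the first relation in \eqref{osc}. For $\Delta(x_0)\ge0$, $W$ is then $\chi(\Delta(x_0))$ times the matrix element between $\bra{\Delta(x_0)}$ and $\one$ of the word whose letter at $z$ is $\bp$, $\bm$ or $1$ according to the sign of $\xi(z)-\eta(z)$. Consider one bond.
\begin{itemize}
\item If $\xi$ or $\eta$ is constant on it, neither generator changes the word.
\item If $\{\xi,\eta\}=\{10,01\}$, both generators replace the two letters by $1$ at the same rate.
\item If $\xi=\eta\in\{10,01\}$, one generator gives $r(\bp\bm-1)$ and the other gives $\ell(\bm\bp-1)$. These agree by \eqref{osc}.
\end{itemize}
Hence $\E'W(g,h_t)=\E'W(g_t,h)$.

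For every $g$ we have $W(g,h)\ge W(g,h')W(g,\hat h_y)$. Indeed, if the right side is positive then $h\ge g$. A factor of $W(g,h)$ at $z=y$ also occurs in $W(g,\hat h_y)$, all its other factors occur in $W(g,h')$, and every factor lies in $[0,1]$. Therefore
\[
1-W(g,h)\le(1-W(g,h'))+(1-W(g,\hat h_y)).
\]
Now start $g$ with holes up to $x$, particles after $x$, and $g(x)=-k$. For this $g$ one has $W(g,h)=\chi(h(x)+k)$. Apply the last inequality to $g_t$, use the duality, multiply by $e^{\kappa k}$ and sum over $k\in\Z$. Since $\tau e^\kappa<1$, the sum $\sum_ke^{\kappa k}(1-\chi(n+k))$ is a finite positive multiple of $e^{-\kappa n}$. This proves \eqref{subadd}.

We have $u\ge u(y)-L$ for all three initial states. By finite speed of propagation and the Cauchy--Schwarz inequality, switching the clocks at $x_0$ back on changes each expectation of $e^{-\kappa u_t(x)}$ by at most $C_te^{-L}e^{-\kappa u(y)}$. Now sum over $x$ and apply \eqref{growth} to $\hat h_y$.
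\end{proof}

Put $\lambda^+=\lambda+Ce^{-c_2L}$, so that $\cL\Phi\le\lambda^+\Phi$. For a random variable $Z$ determined by the clocks up to time $t$, and for $F:\Omega_N\to\C$, define
\[
\Eh Z=e^{-\lambda^+t}\,\E\Big[\frac{\Phi(h_t)}{\Phi(h)}Z\Big],\qquad T_tF(h)=\Eh F(h_t).
\]
Then $T_t$ is a positive semigroup with $T_t1\le1$. Its generator $\Phi^{-1}(\cL-\lambda^+)\Phi$ is conjugate to $\cG+\lambda_L-\lambda^+$ by a translation invariant function. We measure the importance of an arc $I$ by
\[
a(h,I)=\sum_{x\in I}w_x^\alpha .
\]

\begin{lemma}\label{L4}
For every $t$ there are $\epsilon_t>0$ and $C_t$ such that, for $L\ge L_0(t)$ and every arc $I\subset\Lambda$ with $h+1_I\in\cH$,
\[
\Eh\,a(h_t,I_t)\le Ce^{-ct}a(h,I)+C_t\,1\{a(h,I)>\epsilon_t\}.
\]
The constants $c$ and $C$ do not depend on $t$.
\end{lemma}

\begin{proof}
Put $Z_x=1\{x\in I_t\}e^{-\kappa u_t(x)}$ and $G=(S_\theta(h_t)/S_\theta(h))^{1-\alpha}$. Proposition~\ref{P1}(a), \eqref{growth} and Jensen's inequality give
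\begin{equation}\label{split}
\Eh\,a(h_t,I_t)\le Ce^{-\lambda t}S_\theta(h)^{-\alpha}\sum_x\E[Z_xG],\qquad\E G\le Ce^{(1-\alpha)\lambda t}.
\end{equation}

We show that $Z_x$ and $G$ are nearly independent when $w_x$ is small. Call a site $y$ silent if $N_y=0$. Let $B_x$ be the closed arc around $x$ between the nearest silent sites on its two sides, or $\Lambda$ if there are not two such sites. The arc $B_x$ and the variable $Z_x$ are determined by the clocks in $B_x$. Resample these clocks independently, and let $G'$ be the resulting value of $G$. Then $G'$ has the law of $G$ and is independent of $Z_x$. The two evolutions agree outside the arc $B'_x$ obtained by extending $B_x$ to the next silent site on each side. Hence
\[
G\le G'+H_x,\qquad H_x=\Big(\sum_{y\in B'_x}w_ye^{\theta N_y}\Big)^{1-\alpha}.
\]
Since $\sum_yw_y=1$, we have $\|H_x\|_4\le C_t$. Also $w_y\le e^{\theta d(x,y)}w_x$, and $|B'_x|$ is tight uniformly in $L$. So $H_x\to0$ in probability as $w_x\to0$, uniformly in $h$ and $L$. Thus $\|H_x\|_2\le\zeta_t(w_x)$ for a bounded nondecreasing function $\zeta_t$ with $\zeta_t(0+)=0$, and
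\[
\E[Z_xG]\le\E Z_x\,\E G+\|Z_x\|_2\,\zeta_t(w_x).
\]

By Lemma~\ref{L3}, the first terms contribute at most $Ce^{(\lambda(\alpha\theta)-\alpha\lambda(\theta))t}a(h,I)$ to \eqref{split}. The exponent is negative by strict convexity.

For the second terms, let $x'$ be a point of $I$ nearest to $x$, at distance $k$. Finite speed of propagation gives $\|Z_x\|_2\le C_te^{-k}e^{-\kappa u(x')}$. So these terms contribute at most
\[
C_t\sum_{x'\in I}w_{x'}^\alpha\sum_{k\ge0}e^{-k}\zeta_t(e^{\theta k}w_{x'}).
\]
If $\epsilon_t$ is small, the sites with $w_{x'}^\alpha\le\epsilon_t$ give at most $e^{-t}a(h,I)$. The number of other sites is at most $\epsilon_t^{-1/\alpha}$, and there are none unless $a(h,I)>\epsilon_t$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T3}}

Let $U(h)=a(h,\Lambda)^{1/2}\in[1,\sqrt L]$. Lemma~\ref{L4} with $I=\Lambda$ gives $t_0$ such that $T_{t_0}U^2\le\frac14U^2+C$. By iteration and the Cauchy--Schwarz inequality, there is $C_1\ge1$ such that
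\begin{equation}\label{lyap}
T_tU^2\le CU^2,\qquad T_tU\le\tfrac12U+C_1\qquad\text{for all }t=t_0,2t_0,\dots
\end{equation}
Fix $\delta>0$ with $\delta\le\min(\frac12,c_1)$ and $\delta\kappa<c_2/2$. For $0<\gamma\le1$ and $F:\Omega_N\to\C$ define
\[
|F|_\gamma=\max_h\frac{|F(h)|}{1+\gamma U(h)},\qquad[F]=\max_{h,I}\frac{|F(h+1_I)-F(h)|}{a(h,I)^\delta\,U(h)}.
\]
Here $I$ runs over the nonempty arcs with $h+1_I\in\cH$. A bound on $[F]$ says that $F$ depends mainly on the neighbourhood of the antishock. Since $a(h,I)\ge L^{-1}e^{-\kappa L}$,
\begin{equation}\label{crude}
[F]\le Ce^{c_2L/2}\|F\|_\infty .
\end{equation}
By \eqref{lyap}, $|T_tF|_\gamma\le(1+\gamma C_1)|F|_\gamma$ for all multiples $t$ of $t_0$.

\begin{lemma}\label{L5}
There are a multiple $t_1$ of $t_0$ and a constant $C_2$, both independent of $\gamma$, such that $[T_tF]\le\frac14[F]+C_2|F|_\gamma$ for all $t=t_1,2t_1,\dots$
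\end{lemma}

\begin{proof}
Let $t$ be a multiple of $t_0$. Write $h'=h+1_I$, $a_t=a(h_t,I_t)$ and $R_t=\Phi(h'_t)/\Phi(h_t)$. Then
\[
T_tF(h')-T_tF(h)=\Eh\Big[\frac{R_t}{R_0}\big(F(h'_t)-F(h_t)\big)\Big]+\Eh\Big[\Big(\frac{R_t}{R_0}-1\Big)F(h_t)\Big].
\]
By Proposition~\ref{P1}(a,b), $c\le R_t\le C$ and $|R_t-1|\le Ca_t^\delta$. If $a_0\le\epsilon_t$, then Lemma~\ref{L4}, \eqref{lyap} and H\"older's inequality give $\Eh[a_t^\delta U(h_t)]\le Ce^{-c\delta t}a_0^\delta U(h)$. In that case the difference is at most
\[
\big(Ce^{-c\delta t}[F]+C|F|_\gamma\big)\,a_0^\delta\,U(h).
\]
If $a_0>\epsilon_t$, we bound the two terms on the left separately. Since $U(h')\le CU(h)$, this gives $C_t|F|_\gamma\,a_0^\delta U(h)$. Choose $t=t_1$ with $Ce^{-c\delta t_1}\le\frac14$ and iterate.
\end{proof}

Next we show that a localized state comes close to a wedge in bounded time.

\begin{lemma}\label{L6}
Given $R,\epsilon>0$, there are a multiple $t$ of $t_1$ and $\sigma>0$ with the following property for large $L$. Let $U(h)\le R$ and let $x$ minimize $u$. Then there are disjoint events $G_x,G_{x+1}$, determined by the clocks up to time $t$, such that for $y\in\{x,x+1\}$
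\[
\Eh1_{G_y}\ge\sigma,\qquad|F(h_t)-F(\hat h_y)|\le\epsilon[F]\quad\text{on }G_y\text{ for all }F.
\]
\end{lemma}

\begin{proof}
We have $1=\sum_zw_z\le w_x^{1-\alpha}U^2$. Hence $S_\theta(h)\le C_Re^{-\theta u(y)}$ and $S_\kappa(h)\le C_Re^{-\kappa u(y)}$. Let $n$ be large and put $\Gamma=[y-n,y+n]$.

Let $g$ be the smallest height function on $\Z$ that equals $\hat h_y$ on $\Gamma$. Since $u\ge u(y)-1$, we have $g\le h$ outside $[y-Cn,y+Cn]$. So $\max(h,g)$, which equals $\hat h_y$ on $\Gamma$, is reached from $h$ by at most $Cn^2$ upward flips in that interval. We prescribe the clocks as follows. During $[0,1]$ exactly these rings occur in $[y-Cn-1,y+Cn+1]$, in the required order. During $[1,t]$ no clock rings in $\Gamma$. This prescription has probability at least $c_{n,t}>0$. We condition on it and write $\E'$ for the conditional expectation. Then $\E'S_\kappa(h_1)\le CS_\kappa(h)$.

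For $s\in[1,t]$, let $\tilde h_s$ be the largest element of $\cH$ that agrees with $h_s$ outside the interior of $\Gamma$. On $\Gamma$ it satisfies $\tilde u_s\ge u(y)+cn$. It evolves with the generator $\cL'$ obtained from $\cL$ by deleting the flips in $\Gamma$. Proposition~\ref{P1}(b,c) for $\kappa$ and Young's inequality give, at $\tilde h_s$,
\begin{align*}
\cL'\Phi^{(\kappa)}&\le\tfrac34\lambda(\kappa)\Phi^{(\kappa)}+Cn\,(\Phi^{(\kappa)})^{1-c_1}e^{-c_1\kappa(u(y)+cn)}\\
&\le\tfrac12\lambda(\kappa)\Phi^{(\kappa)}+Ce^{-cn}e^{-\kappa u(y)}.
\end{align*}
Recall that $\lambda(\kappa)<0$. For $t$ large, depending on $n$ and $R$, Gr\"onwall's and Markov's inequalities show that
\begin{equation}\label{far}
\sum_{z\in\Lambda\setminus\Gamma}e^{-\kappa(u_t(z)-u(y))}\le Ce^{-cn}
\end{equation}
with conditional probability at least $\frac12$. Let $G_y$ be the event that the prescription and \eqref{far} both hold. On $G_y$ we have $h_t=\hat h_y$ on $\Gamma$, so $G_x$ and $G_{x+1}$ are disjoint. Also $\Phi(h_t)\ge ce^{-\theta u(y)}\ge c_R\Phi(h)$ there, which gives $\Eh1_{G_y}\ge\sigma$.

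Finally, connect $h_t$ to $\hat h_y$ through $h^{(k)}=\min(h_t+k,\hat h_y)$, $k\ge0$. The difference $\hat h_y-h_t$ is unimodal on $[y,y+L]$. So $h^{(k+1)}=h^{(k)}+1_{I_k}$, where $I_k=\{\hat h_y-h_t>k\}$ is an arc disjoint from $\Gamma$. By \eqref{far}, $U(h^{(k)})\le C$ and $a(h^{(k)},I_k)\le Ce^{-\kappa k-cn}$. Summing over $k$ gives $|F(h_t)-F(\hat h_y)|\le Ce^{-c\delta n}[F]$. Take $n$ large.
\end{proof}

We now work with the norm $\|F\|=\max\big(|F|_\gamma,[F]/(4C_2)\big)$. If $F$ has a definite momentum, $|F(\hat h_y)|$ does not depend on $y$, and we denote it by $|F(\hat h)|$.

\begin{proposition}\label{P2}
For $b\in(0,1]$ there is a multiple $t$ of $t_1$ such that, for all small enough $\gamma$ and all large $L$, the operator $T=T_t$ has the following properties. First, $\|T^n\|\le1+\gamma C_1$ for all $n$. Second, if $F$ has momentum $p$ and $|1+e^{ip}|\,|F(\hat h)|\le(2-b)\|F\|$, then
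\[
\|TF\|\le(1-4\gamma C_1)\|F\|.
\]
\end{proposition}

\begin{proof}
Let $\|F\|=1$ and $\gamma C_1\le1/16$. Lemma~\ref{L5} gives $[T^nF]/(4C_2)\le\frac12$ for $n\ge1$. This proves the first claim, and leaves only $|TF|_\gamma$ to be estimated in the second. By \eqref{lyap},
\[
|TF|\le T(1+\gamma U)\le1+\gamma C_1+\tfrac12\gamma U.
\]
Where $U\ge R:=20C_1$, this is at most $(1-4\gamma C_1)(1+\gamma U)$.

Where $U\le R$, use Lemma~\ref{L6} with $\epsilon=b/(16C_2)$. Split off from $\Eh$ a part of mass exactly $\sigma$ carried by each of $G_x$ and $G_{x+1}$. Since $F(\hat h_{x+1})=e^{ip}F(\hat h_x)$,
\[
|TF|\le T(1+\gamma U)-2\sigma+\sigma\big(2-b+\tfrac b2\big)\le1+\gamma C_1+\tfrac12\gamma U-\tfrac12\sigma b.
\]
If $10\gamma C_1\le\sigma b$, this is again at most $(1-4\gamma C_1)(1+\gamma U)$.
\end{proof}

\emph{Small momenta.} Take $b=1$ and fix $t$ and $\gamma$ as in Proposition~\ref{P2}. The norm $\|F\|'=\sup_{n\ge0}\|T^nF\|$ lies between $\|F\|$ and $(1+\gamma C_1)\|F\|$. In this norm $T$ is a contraction. On the hyperplane $F(\hat h)=0$ of each momentum sector it contracts by the factor $1-3\gamma C_1$. So Lemma~\ref{L7} of the Appendix applies, with constants independent of $L$ and $p$. Let $\beta_1$ be the constant it provides.

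Choose $p_1\le p_0/2$ so small that, for $|p|\le p_1$, we have $|e^{t\mu(p)}|\ge1-\beta_1$ and $|f_p(\hat h)|\ge\frac12$. The latter is possible by Proposition~\ref{P1}(d). Then $\|f_p\|'\ge c$. By Proposition~\ref{P1}(c), Duhamel's formula and \eqref{crude},
\[
\|Tf_p-e^{t\mu(p)}f_p\|'\le Ce^{-c_2L/2}.
\]
Hence in this sector $T$ has a simple eigenvalue with an eigenfunction $\tilde f_p$ such that $\|\tilde f_p-f_p\|_\infty\le Ce^{-cL}$. The rest of its spectrum lies in the disc of radius $1-2\beta_1$.

The generator of $T_t$ commutes with $T$, so $\tilde f_p$ is also one of its eigenfunctions. This generator has norm $O(L)$ on bounded functions. Evaluating at a wedge and using Proposition~\ref{P1}(c) shows that the eigenvalue is $\mu(p)+O(e^{-cL})$. Its other eigenvalues in the sector have real part at most $-c$.

\emph{Proof of Theorem~\ref{T1}.} For $p=0$ we have $f_0=1$, and the eigenvalue just found is the dominant one in its sector. Hence $\tilde f_0$ is a multiple of $\Psi/\Phi$, and $\lambda_L-\lambda^+=O(e^{-cL})$. The remaining statements follow from Proposition~\ref{P1}(a,b). \qed

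\emph{Proof of Theorem~\ref{T3}.} The sectors $|p|\le p_1$ have been treated. For $|p|>p_1$, apply Proposition~\ref{P2} again with $2b=2-|1+e^{ip_1}|$. Since $|F(\hat h)|\le(1+C\gamma)\|F\|$, its hypothesis holds for every $F$ in the sector when $\gamma$ is small. So all eigenvalues in these sectors have real part at most $-c$. The last statement of the theorem follows from the bound on $T^n$ in Lemma~\ref{L7} for $p=0$, because $\|\cdot\|'$ and $\|\cdot\|_\infty$ agree up to a factor $Ce^{CL}$. \qed

\subsection{Proof of Theorem \ref{T2}}

Here $p=0$, and we omit it from the notation.

\emph{Step 1: the antishock on $\Z$.} Let $\nu$ be the product measure with density $\rho_+$ on the sites $\le0$ and density $\rho_-$ on the sites $>0$. Normalize heights by $u(0)=0$. By \eqref{LR}, $e^{-\theta u(x)}\nu$ is the translate of $\nu$ by $x$, and $\nu(e^{-\theta u(x)/2})=m(\theta/2)^{|x|}$. So for some $c_0>0$,
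\begin{equation}\label{lin}
\nu\big(u(x)\le c_0|x|\text{ for some }|x|\ge k\big)\le Ce^{-ck}.
\end{equation}
By Lemma~\ref{L2}, the sums $\Phi_\Z=\sum_\Gamma\phi_\Gamma$ and $S_\Z=\sum_xe^{-\theta u(x)}$ converge $\nu$-almost surely, and $\cF_\Z=\Phi_\Z/S_\Z$ lies in $[c,C]$. We claim that normalizing $\cF_\Z\nu$ and moving the origin to a uniformly chosen minimizer of $u$ gives $\mu^{\rm an}$.

The $\sigma$-finite measure $\mathsf m=\Phi_\Z\nu$ is translation invariant. Let $k_x(\eta)$ be translation covariant weights, possibly signed, with $\sum_xk_x=1$ and $k_0\in L^1(\mathsf m)$. By translation invariance, the measure obtained by recentring $k_0\mathsf m$ at a uniformly chosen minimizer does not depend on $k$. (Such changes of viewpoint are studied in \cite{Derr98b}.) The choice $k_x=e^{-\theta u(x)}/S_\Z$ gives $k_0\mathsf m=\cF_\Z\nu$. We construct a second choice that gives the reflected measure of \cite{Derr97}.

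Put $A=DE-ED$. For step-like $h$, let $\Theta_x(h)=0$ if $\eta(x)=1$. Otherwise let $\Theta_x(h)$ be the product defining $\Phi_\Z(h)$ with the factor $E$ at $x$ replaced by $A$. The sum over $x$ is the commutator of $D$ with the whole word. Now $\bra0D=e^{\theta(1-\rho)}\bra0$, and
\[
E^nD\one=\one+(1-\rho_+)(1-\rho_++\tau\rho_+)^n(\bm-1)\one\to\one .
\]
Therefore
\begin{equation}\label{Theta}
\sum_x\Theta_x=(e^{\theta(1-\rho)}-1)\,\Phi_\Z .
\end{equation}
Moreover, $\Theta_x$ is the change of $\Phi_\Z$ under one flip at $x$, in the configuration with an extra particle inserted just before the hole. By Lemma~\ref{L2} it is a sum of local terms, dominated by $C\sum_ye^{-c|x-y|}e^{-\theta u(y)}$. Approximate a $\nu$-typical $h$ by the largest height function that agrees with it on $[-n,n]$. By dominated convergence, $\Theta_x$ converges almost surely and in $L^1(\nu)$, and \eqref{Theta} persists. So $k_x=\Theta_x/\sum_y\Theta_y$ is admissible, and $k_0\mathsf m\propto\Theta_0\nu$.

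The measure $e^{-\theta u(-n)}\nu$ has density $\rho_-$ on $(-n,n]$. Hence the cylinder weights of $\Theta_0\nu$ are, up to a constant, limits of matrix elements of words in $D'=\rho_-D$, $E'=(1-\rho_-)E$ and one $A$, padded on both sides with powers of $D'+E'$. The matrix $A$ is a multiple of $\bm\bp-1$, so \eqref{osc} gives $\bp A=\tau A\bp$ and $A\bm=\tau\bm A$. Together with \eqref{alg}, this shows that $D',E',A$ satisfy \eqref{DLS} with every word read backwards. By the uniqueness quoted in Section~2.4, the normalized measure $\Theta_0\nu$ is the reflection of the measure of \cite{Derr97}, with the second class particle replaced by a hole. This proves the claim.

\emph{Step 2: a reference measure on the ring.} Sample $\eta$ from $\pi^*$. Given $\eta$, choose independent sites $x$ and $y$ with probabilities proportional to $e^{-\theta u(x)}$ and $e^{\theta u(y)}$. Write $y=x+n$ with $0\le n<L$, and call the joint law $\mathbb P$.

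Let $\nu_{x,n}$ be the product measure with density $\rho_-$ on $(x,x+n]$ and $\rho_+$ elsewhere. By \eqref{LR}, on $\Omega_N$ it is a constant multiple of $e^{\theta(u(y)-u(x))}$. Let $\mathbb Q(\eta,x,n)$ be the probability measure proportional to $\nu_{x,n}(\eta)1_{\Omega_N}(\eta)$. By \eqref{pi} and Theorem~\ref{T1},
\begin{equation}\label{dens}
\frac{d\mathbb P}{d\mathbb Q}\propto\cF(h)\cF(h^R)\big(1+O(e^{-cL})\big),\qquad\cF=\Phi/S_\theta\in[c,C].
\end{equation}

Let $B^\pm_k$ be independent Binomial$(k,\rho_\pm)$ variables. Changing the parameter of one summand at a time gives the identity
\begin{equation}\label{tele}
(\rho_+-\rho_-)\sum_{k=0}^MP(B^-_k+B^+_{M-k}=i)=P(B^-_{M+1}\le i)-P(B^+_{M+1}\le i).
\end{equation}
In particular, for fixed $x$ the normalizing constant of $\mathbb Q$ is at most $(\rho_+-\rho_-)^{-1}$.

Consider the windows $(x-k_+,x+k_-]$ and $(y-k_-,y+k_+]$. They are disjoint when $2k_-\le n\le L-2k_+$, and then they leave $M=2\epsilon L+O(1)$ sites uncovered. Fix patterns in the two windows, with $N-i$ particles in total. By \eqref{tele}, the $\mathbb Q$-probability that the windows are disjoint and show these patterns is at least their probability under $\nu\otimes\nu^R$ times the right side of \eqref{tele}. Under $\nu\otimes\nu^R$ the mean of $i$ is $M(\rho_-+\rho_+)/2+O(1)$. So by Hoeffding's inequality that right side is $1-O(e^{-c_\epsilon L})$, except on a set of patterns of probability $O(e^{-c_\epsilon L})$. Thus under $\mathbb Q$, up to an error $O(e^{-c_\epsilon L})$ in total variation, the windows are disjoint and independent, with laws $\nu$ and $\nu^R$.

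\emph{Step 3: conclusion.} Outside an event of exponentially small probability, the following holds. By \eqref{lin}, $u-u(x)\ge c_0\min(k_-,k_+)$ at both ends of the first window. Across the gaps $u$ changes by at most $M$. In each half of the second window, $u$ falls at most $\epsilon L$ below its value at the outer end. If $\epsilon$ is small, it follows that $u-u(x)\ge cL$ everywhere outside the first window. Fixing one such $\epsilon$ and using \eqref{lin} and \eqref{dens}, we get
\begin{equation}\label{width}
\mathbb P\big(u(z)-u(x)\le c\,d(z,x)\text{ for some }z\text{ with }d(z,x)\ge k\big)\le Ce^{-ck}.
\end{equation}
The same bound holds under $\mathbb Q$, and its reflection holds at $y$.

By Lemma~\ref{L2}, outside an exponentially unlikely event, $\cF(h)$ is within $Ce^{-cL}$ of the ratio of $\sum\phi_\Gamma$ and $\sum e^{-\theta u}$ restricted to the first window. The same is true of $\cF_\Z$ under $\nu$, and likewise for $\cF(h^R)$ and the second window. By \eqref{dens}, under $\mathbb P$ the two windows are therefore, up to an error $O(e^{-c_\epsilon L})$, independent with laws proportional to $\cF_\Z\nu$ and to its reflection. By \eqref{width}, the distances $d(X,x)$ and $d(Y,y)$ have exponential tails. Recentring at $X$ and $Y$ and using Step 1 proves (a) with $4\epsilon$ in place of $\epsilon$.

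For (b), the $\mathbb Q$-probability of $n$ is proportional to $P(B^-_n+B^+_{L-n}=N)$. The sum has mean $N-(\rho_+-\rho_-)(n-n_*)$ and variance $Lj(\theta)/(r-\ell)+O(|n-n_*|)$. The local central limit theorem and \eqref{tele} give the stated limit for $n$ under $\mathbb Q$. They give the same limit conditionally on the occupation of any fixed number of sites around $x$ and $y$. By \eqref{width} and Lemma~\ref{L2}, the density \eqref{dens} is approximated in $L^1(\mathbb Q)$ by functions of such sites, uniformly for large $L$. So the limit holds under $\mathbb P$, and $Y-X-n$ is tight. \qed

\subsection{Proof of Theorem \ref{T4}}

Let $\Sigma(\eta)$ be the maximum of $\sum_z(1+d(z,X))w_z$ over the minimizers $X$ of $u$. By \eqref{width}, $\pi^*(\Sigma>k)\le Ce^{-ck}$. The total jump rate of the conditioned process is $O(L)$. So for fixed $T$, with probability tending to one, $\Sigma(\eta_t)\le\sqrt L$ for all $t\le TL^2$.

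Fix $k\in\Z$ and let $p=2\pi k/L$. The function $\tilde f_p/\tilde f_0=f_p+O(e^{-cL})$ is an eigenfunction of $\cG$. Its eigenvalue $\tilde\mu$ satisfies
\[
L^2\tilde\mu=2\pi ikvL-2\pi^2k^2(d_++d_-)+O(1/L),
\]
because $d_+-d_-=v$. Therefore
\[
\mathcal M(t)=e^{-L^2t\tilde\mu-ipX_0}\,(\tilde f_p/\tilde f_0)(\eta_{L^2t})
\]
is a martingale, bounded on $[0,T]$ uniformly in $L$. By Proposition~\ref{P1}(d), in probability,
\[
\sup_{t\le T}\big|\mathcal M(t)-e^{2\pi ikB_L(t)+2\pi^2k^2(d_++d_-)t}\big|\to0 .
\]
Now use optional stopping. For stopping times $\varsigma$ with $\varsigma+t\le T$, the conditional expectation of $e^{2\pi ik(B_L(\varsigma+t)-B_L(\varsigma))}$ given the past up to $\varsigma$ differs from $e^{-2\pi^2k^2(d_++d_-)t}$ by $o(1)$ in $L^1$, uniformly in $\varsigma$ and $t$. For deterministic $\varsigma$ this identifies the finite-dimensional limits. For $k=1$ it verifies Aldous' tightness criterion \cite{Aldo78}.

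Steps 2 and 3 above show that, with $\pi^*$-probability $1-O(e^{-c_\epsilon L})$, all extremizers of $u$ satisfy $|Y-X-n_*|\le3\epsilon L$. As for $\Sigma$, this holds simultaneously for all times up to $TL^2$. So the shock has the same limiting path. \qed

\section*{Appendix}

We prove the fact from linear algebra used in Section~4.3. Its constants do not depend on the dimension.

\begin{lemma}\label{L7}
For $\beta\in(0,1)$ there are $\beta_1>0$ and $C_\beta$ with the following property. Let $T$ be a linear contraction of a finite-dimensional complex normed space, with $\|TF\|\le(1-\beta)\|F\|$ on a hyperplane. Suppose that
\[
\|f\|=1,\qquad|z|\ge1-\beta_1,\qquad\varepsilon:=\|Tf-zf\|\le\beta_1 .
\]
Then $T$ has an algebraically simple eigenvalue $\tilde z$, with an eigenvector $\tilde f$ and spectral projection $\Pi$, such that
\[
|\tilde z-z|+\|\tilde f-f\|\le C_\beta\,\varepsilon,\qquad\|T^n-\tilde z^n\Pi\|\le C_\beta(1-2\beta_1)^n.
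\]
\end{lemma}

\begin{proof}
Choose a functional $\varphi$ of norm one with $\varphi(f)=1$, and put $T'=T-(Tf-zf)\varphi$. Then $T'f=zf$ and $\|T'-T\|\le\varepsilon$. For $g\notin\C f$ let
\[
K_g=\{(s,t)\in\C^2:\|sf+tg\|\le1\},\qquad\mathcal A(g)=\mathrm{vol}(K_g)^{-1/2},
\]
and put $\mathcal A=0$ on $\C f$. Let $e=\mathrm{dist}(g,\C f)$. The section of $K_g$ at fixed $t$ is empty if $|t|e>1$. It always lies in a disc of radius $2$, and it contains a disc of radius $\frac12$ if $|t|e\le\frac12$. So $\mathcal A(g)$ is comparable to $e$, with absolute constants.

Suppose that $T'g\notin\C f$, and let $K'=\{(s,t):\|T'(sf+tg)\|\le1+\varepsilon\}$. Its volume is $(1+\varepsilon)^4|z|^{-2}\mathrm{vol}(K_{T'g})$, and it contains $K_g$. The hyperplane meets the span of $f$ and $g$ in a unit vector, which corresponds to a boundary point $P$ of $K_g$. By the triangle inequality, $K'$ also contains $P+\frac\beta2K_g$. At least half of this symmetric body lies beyond a supporting hyperplane of $K_g$ at $P$. Hence
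\[
\mathrm{vol}(K')\ge(1+\beta^4/32)\,\mathrm{vol}(K_g).
\]
If $\beta_1$ is small, this gives $\mathcal A(T'g)\le(1-\beta_2)\mathcal A(g)$ for all $g$, with $\beta_2=\beta^4/100$.

So in the splitting $\C f\oplus\ker\varphi$ the operator $T'$ is block triangular. One diagonal block is $z$, and the $n$th power of the other has norm at most $C(1-\beta_2)^n$. The resolvent of $T'$ is therefore bounded by a constant depending only on $\beta$ on the set
\[
\{\zeta:|\zeta|\ge1-\beta_2/2,\ |\zeta-z|\ge\beta_2/8\}.
\]
For small $\beta_1$ the same holds for $T$, and the two resolvents differ by $O(\varepsilon)$. Integrating around $z$ gives a projection $\Pi$ of rank one, and we take $\tilde f=\Pi f$. Integrating over $|\zeta|=1-\beta_2/2$ gives the bound on $T^n-\tilde z^n\Pi$.
\end{proof}

\end{document}
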